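# Sharp Turns and Non-Decoupling in Multi-field Inflation: An Exactly Solvable Case

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve a sharp turn of an inflationary valley without expanding in the turning angle $\theta$. For any number of canonical fields with arbitrary transverse masses, and in the limit where gravity decouples, we obtain the curvature perturbation to all orders in the incoming fluctuations, including the back-reaction of the turn on the trajectory. The tree level power spectrum and bispectrum follow in closed form. For two fields with heavy mass $M\gg H$, we find every connected tree level $n$-point function at leading order in $H/M$. These correlators factorize in the momenta, grow as $(M/H)^{n-1}$, and reduce at small angle to the Poisson noise of heavy quanta. We also show that the oscillations after the turn produce no resonance in any correlator when gravity decouples, contrary to earlier results for the bispectrum. The bispectrum can still be large, $f_{\rm NL}\sim (M/H)^2\sin^2\theta$, but its oscillations are linear in $k$.

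## 1 Introduction

A field much heavier than the Hubble scale is usually removed from the description of inflation, leaving an effective theory for one scalar mode [1]. If the trajectory bends gently, the heavy field survives only through a reduced sound speed [2, 3]. If the bend is fast compared with its oscillation period, the field is excited and has to be kept. A sharp turn is thus a simple setting in which to ask what a failure of decoupling looks like.

Shiu and Xu [4] studied this question with a delta function turn rate. They found a modulation $\Delta P_\zeta/P_\zeta=2\theta\sin(2k/k_0)$, where $k_0$ is the scale leaving the horizon at the turn. Using the resonance mechanism of Refs. [5, 6], they also estimated a bispectrum of order $\beta\theta^2(M/H)^{5/2}$ with logarithmic running, where $\beta$ is the fraction of kinetic energy given to the heavy field.

The power spectrum has since been revised. Gao, Langlois and Mizuno [7, 8] and Noumi and Yamaguchi [9] computed it at order $\theta^2$. They found a peak near $k_0$ and a resonance suppressed by slow roll. Ref. [10] showed that the turn merely rotates modes with $k/a\gg M$. Ref. [9] also treated the bispectrum at order $\theta^2$. It reported a peak, and concluded that the resonance does not cancel there. The bispectrum of a turning valley has been computed numerically as well [11]. Beyond weak mixing, analytic solutions are known for linear perturbations with a top-hat turn rate [12], and for the modes and bispectrum with a constant turn rate [13, 14]. We know of no analytic result for the non-Gaussianity of a sharply bent valley at finite angle, or for its general $n$-point function at any angle.

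In this work we obtain both. In fixed Cartesian field coordinates, the theory is free on either side of the bend. All of the nonlinearity comes from the fact that different points of space reach the bend at different times, and this can be treated exactly.

In Section 2 we show that there is no resonance and derive the nonlinear solution, Eq. (11). In Section 3 we compute the power spectrum and the bispectrum, Eqs. (15) and (21), at arbitrary masses. In Section 4 we specialize to two fields and obtain all $n$-point functions at large mass, Eqs. (31) and (32). Section 5 summarizes the results and their limits.

## 2 The Curvature Perturbation after a Turn

We consider $N$ canonical scalar fields with potential $V_0+U$. We work in the decoupling limit $M_{\rm pl}\to\infty$ with $H$ and $U$ fixed, so that $\epsilon\to0$ and the metric is de Sitter. Fractional changes of $\epsilon$ are kept in full. We set $H=1$ and $a=e^t$, and place the turn at $t=0$. Momenta are then in units of $k_0$, and masses $m=M/H$ in units of $H$.

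### 2.1 Classical Background

Let $\phi$ run along the incoming valley and let $\sigma_i$, $i=1,\dots,N-1$, be transverse to it. The coordinate along the outgoing valley is

$$
\chi=\phi\cos\theta+s\cdot\sigma ,\qquad s\cdot s=\sin^2\theta ,\qquad 0\le\theta<\pi/2 . \tag{1}
$$

We denote the coordinates orthogonal to $\chi$ by $y$. The two valleys meet on a hyperplane $X=0$, which we call the wall:

$$
U=\begin{cases}-3v\phi+\tfrac12\sum_i m_i^2\sigma_i^2 , & X<0,\\[2pt] -3v_+\chi+W(y) , & X>0,\end{cases}
\qquad X\equiv\phi+\kappa\cdot\sigma . \tag{2}
$$

Here $v$, $v_+$ and the $m_i$ are positive. It is convenient to define

$$
r=\frac{v_+}{v},\qquad b=3(r-\cos\theta),\qquad w=\cos\theta+\kappa\cdot s,\qquad \mu^2=\sum_i s_i^2m_i^2 . \tag{3}
$$

We take $w>0$, so that the outgoing valley leads away from the wall. The $y$ are then good coordinates on the wall, and continuity of $U$ fixes $W$ uniquely. It is quadratic with a positive Hessian.

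Before the turn the background is $\phi=vt$, $\sigma_i=0$. The velocity is continuous at the wall, so afterwards

$$
\dot\chi=v_++(v\cos\theta-v_+)e^{-3t}, \tag{4}
$$

while $y$ relaxes to the minimum of $W$. A fraction $\sin^2\theta$ of the kinetic energy goes into transverse motion, and we do not assume that it is small.

We do assume that the trajectory crosses the wall once. For $\kappa=s/\cos\theta$ this holds at every angle, since then $X=\chi/\cos\theta$ and Eq. (4) is positive. Section 4 gives a second example.

At late times $\chi$ is the only clock and it moves at constant speed. The $\delta N$ formula [15] is therefore linear,

$$
\zeta=-\frac{\delta\chi(t\to\infty)}{v_+}. \tag{5}
$$

### 2.2 Absence of Resonance

Define

$$
z=ke^{-t},\qquad C(z)=\frac{\sin z}{z},\qquad R(z)=\frac{\sin z-z\cos z}{z^3}. \tag{6}
$$

These functions obey $\dot C=z^2R$ and $\dot R=3R-C$. For any $\delta\chi_{\bf k}(t)$ it follows that

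$$
\frac{d}{dt}\left(C\,\delta\chi_{\bf k}+R\,\delta\dot\chi_{\bf k}\right)=R\left(\delta\ddot\chi_{\bf k}+3\delta\dot\chi_{\bf k}+z^2\delta\chi_{\bf k}\right). \tag{7}
$$

The combination being differentiated tends to $\delta\chi_{\bf k}(\infty)$ at late times.

Consider for the moment a turn of any shape and duration. Suppose only that after some time $t_1$ the trajectory settles within a region where $U=-3v_+\chi+W(y)$, with $W$ not necessarily quadratic. There $\delta\chi$ appears in no interaction vertex, and the right side of Eq. (7) vanishes. Hence

$$
\zeta_{\bf k}=-\frac1{v_+}\left(C\,\delta\chi_{\bf k}+R\,\delta\dot\chi_{\bf k}\right)_{t=t_1} \tag{8}
$$

as an operator identity, at every order of perturbation theory.

All correlators of $\zeta$ are thus fixed by the evolution up to $t_1$. They do not depend on the later oscillations of $y$, and a mode that redshifts through the oscillation frequency after $t_1$ receives no signal from them.

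This extends the known cancellation in the power spectrum [8, 9] to every correlator. The vertex $\epsilon\dot\eta\,\zeta^2\zeta'$ used in Ref. [4] does give a resonant $f_{\rm NL}$ that survives as $\epsilon\to0$. Eq. (8) shows that the other terms of the same order must cancel it. The outgoing potential of Ref. [9] is also separable, so we disagree with the resonant bispectrum reported there at this order. We have not traced the difference to a particular term of that calculation. A resonance requires a coupling between $\chi$ and $y$, such as gravity [8] or a non-canonical kinetic term [16].

### 2.3 The Nonlinear Solution

We return to Eq. (2). Before the wall, $\delta\phi$ and $\sigma_i$ are free fields in the Bunch-Davies vacuum. We continue these free solutions to all times and define from them

$$
\xi=-\frac{\delta\phi+\kappa\cdot\sigma}{v},\qquad Y=\sum_i s_im_i^2\sigma_i . \tag{9}
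$$

The point ${\bf x}$ reaches the wall at the time $T({\bf x})$ that solves $T=\xi(T,{\bf x})$. For small perturbations this surface is spacelike, so the fields to its past are exactly the free ones.

The force along $\chi$ is $3v_+$ after the crossing and $3v_+-(bv+Y)$ before it. Subtracting the background, which crosses at $t=0$, gives

$$
\delta\ddot\chi+3\delta\dot\chi-\frac{\nabla^2}{a^2}\delta\chi=-\Theta(-t)\,Y-\big[\Theta(T-t)-\Theta(-t)\big](bv+Y). \tag{10}
$$

We insert this in Eq. (7) and integrate over time. The first source term reproduces the free incoming evolution up to $t=0$. The second contributes

$$
-\int d^3x\,e^{-i{\bf k}\cdot{\bf x}}\int_0^{T({\bf x})}dt\,R(z)\,(bv+Y).
$$

For $T=\xi(T)$, Lagrange's inversion formula reads

$$
\int_0^TF\,dt=\sum_{n\ge1}\frac1{n!}\,\partial_t^{\,n-1}(F\xi^n)\Big|_{t=0}.
$$

We obtain

$$
\boxed{\;\zeta_{\bf k}=-\frac1{v_+}\left\{C\,\delta\chi_{\bf k}+R\,\delta\dot\chi_{\bf k}-\sum_{n\ge1}\frac1{n!}\,\partial_t^{\,n-1}\Big(R(z)\big[(bv+Y)\,\xi^n\big]_{\bf k}\Big)\right\}_{t=0}\;} \tag{11}
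$$

Here $[\dots]_{\bf k}$ is the Fourier transform of the local product. Every field on the right, including $\delta\chi=\delta\phi\cos\theta+s\cdot\sigma$, is a free incoming field.

Tree level correlators follow from Eq. (11) by Wick's theorem, with no time integrals. Reordering the factors within one $\zeta$ changes only self-contractions, which are loops. The order of different $\zeta$'s must be respected in each contraction.

### 2.4 Short Distance Scales

The kinked potential idealizes a turn of duration $\Delta t$, for $k,m\ll1/\Delta t$. Loops are sensitive to $\Delta t$, and we do not compute them. As an estimate, they should be small when the wall thickness $v\Delta t$ exceeds the field fluctuation $1/\Delta t$ on that scale. This requires $1/\Delta t\lesssim v^{1/2}$, which is about $60H$ for the observed amplitude of $\zeta$.

## 3 Correlation Functions at Finite Mass

### 3.1 The 2-Point Function

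Label the incoming fields by $\alpha=(0,i)$, with $m_0=0$. Each has its own annihilation operator $a_\alpha$ and mode function $f_\alpha/\sqrt{2k^3}$, where

$$
f_\alpha=\sqrt{\frac\pi2}\,e^{i\pi(2\nu_\alpha-1)/4}z^{3/2}H^{(1)}_{\nu_\alpha}(z),\qquad \nu_\alpha=\sqrt{\tfrac94-m_\alpha^2}. \tag{12}
$$

In particular $f_0=(1-iz)e^{iz}$. Unless a time argument is shown, functions are now evaluated at $t=0$, where $z=k$. With $\rho\equiv k^3R$, we have

$$
{\rm Im}(f_\alpha\dot f_\alpha^*)=k^3,\qquad {\rm Im}f_0=\rho,\qquad {\rm Im}\dot f_0=-k^3C . \tag{13}
$$

The linear part of Eq. (11) is

$$
\zeta^{(1)}_{\bf k}=-\frac{1}{v_+\sqrt{2k^3}}\sum_\alpha\left(A_\alpha a_{\alpha,{\bf k}}+A_\alpha^*a^\dagger_{\alpha,-{\bf k}}\right),
$$

$$
A_0=\cos\theta+bRf_0,\qquad A_i=s_i(Cf_i+R\dot f_i)+b\kappa_iRf_i , \tag{14}
$$

where we used $Cf_0+R\dot f_0=1$. The power spectrum is

$$
P_\zeta=P_+\sum_\alpha|A_\alpha|^2,\qquad P_+=\frac1{4\pi^2v_+^2}. \tag{15}
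$$

As $k\to0$ we have $A_0\to r$ and $A_i\to0$, so modes already outside the horizon keep their amplitude $1/(4\pi^2v^2)$. For $\theta=\kappa=0$ we recover Starobinsky's spectrum for a change of slope [17].

For equal slopes, $b=O(\theta^2)$ and the correction starts at order $\theta^2$, in agreement with Refs. [7–10]. A term linear in $\theta$ would need interference between independent oscillators.

### 3.2 The 3-Point Function

The quadratic part of Eq. (11) is

$$
\zeta^{(2)}_{\bf k}=\frac1{v_+}\left\{R\,[Y\xi]_{\bf k}+\frac{bv}{2}\,\partial_t\big(R\,[\xi^2]_{\bf k}\big)\right\}. \tag{16}
$$

A prime on a correlator will mean that $(2\pi)^3\delta^{(3)}(\sum{\bf k})$ has been removed. We need two contractions,

$$
\langle\xi(t)\,\zeta^{(1)}\rangle'=\frac{p(t)}{2k^3vv_+},\qquad \langle Y\zeta^{(1)}\rangle'=-\frac{q}{2k^3v_+},
$$

$$
p(t)=f_0(t)A_0^*+\sum_i\kappa_if_i(t)A_i^*,\qquad q=\sum_is_im_i^2f_iA_i^* . \tag{17}
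$$

The opposite operator order gives the complex conjugates. Placing $\zeta^{(2)}$ in each of the three positions, we find

$$
\langle\zeta_{{\bf k}_1}\zeta_{{\bf k}_2}\zeta_{{\bf k}_3}\rangle'=\frac{bE_2-E_1}{4vv_+^3(k_1k_2k_3)^3}, \tag{18}
$$

where

$$
E_1=\rho_1(q_2p_3+p_2q_3)+\rho_2(q_1^*p_3+p_1^*q_3)+\rho_3(q_1^*p_2^*+p_1^*q_2^*),
$$

$$
E_2=\partial_t\left(\rho_1p_2p_3+\rho_2p_1^*p_3+\rho_3p_1^*p_2^*\right).
$$

Subscripts here label the momenta, and $\rho(t)=k^3R(ke^{-t})$.

These expressions simplify because Eqs. (13) and (14) fix the imaginary parts:

$$
{\rm Im}\,p=w\rho,\qquad {\rm Im}\,q=\mu^2\rho,\qquad {\rm Im}\,\dot p=w(\dot\rho-3\rho)-b(1+\kappa^2)\rho . \tag{19}
$$

We also use the telescoping identity

$$
{\rm Im}(x_1x_2x_3)=({\rm Im}\,x_1)\,x_2x_3+x_1^*({\rm Im}\,x_2)\,x_3+x_1^*x_2^*\,{\rm Im}\,x_3 . \tag{20}
$$

Applying it to $p_1p_2p_3$, and to the same product with one $p$ replaced by $q$ or by $\dot p$, gives

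$$
wE_1={\rm Im}\left[(q_1p_2p_3+2\text{ perm.})-\frac{\mu^2}{w}\,p_1p_2p_3\right],
$$

$$
wE_2={\rm Im}\left[(\dot p_1p_2p_3+2\text{ perm.})+\Big(3+\frac{b(1+\kappa^2)}{w}\Big)p_1p_2p_3\right].
$$

Following Ref. [4], we write $\langle\zeta^3\rangle'=(2\pi)^4f_{\rm NL}P_+^2/(k_1k_2k_3)^2$. The result is

$$
\boxed{\;f_{\rm NL}=\frac{r}{4wk_1k_2k_3}\,{\rm Im}\Big\{\Lambda\,p_1p_2p_3+\big[(b\dot p_1-q_1)\,p_2p_3+2\text{ perm.}\big]\Big\}\;} \tag{21}
$$

with

$$
\Lambda=3b+\frac{\mu^2+b^2(1+\kappa^2)}{w}.
$$

This is the complete tree level bispectrum of the model (2), for all triangles, angles, masses and slopes.

There are two checks. First, late time $\zeta$'s commute, so the answer must be real and symmetric. Neither property is manifest in Eq. (18), but both hold in Eq. (21).

Second, let $k_3\to0$ with $k_1=k_2=k$. Then $p_3\to r$ and $q_3,\dot p_3,\rho_3\to0$, so

$$
bE_2-E_1\to2rk^3\,{\rm Re}\left[b\,\partial_t(Rp)-Rq\right].
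$$

On functions of $z$ we have $-k\partial_k=\partial_t$, and Eq. (7) gives $\partial_t(Cf_i+R\dot f_i)=-m_i^2Rf_i$. The limit above therefore equals $-rk^4\partial_k\sum_\alpha|A_\alpha|^2$. With $P(k)=2\pi^2P_\zeta/k^3$, Eq. (18) becomes

$$
\langle\zeta^3\rangle'\to-\frac{d\ln P_\zeta}{d\ln k}\,P(k)P(k_3). \tag{22}
$$

This is Maldacena's consistency relation [18], and it holds for all values of the parameters.

## 4 A Two Field Example

For two fields, $s=\sin\theta$ and $y=\sigma\cos\theta-\phi\sin\theta$. On the wall,

$$
y=w\sigma,\qquad \chi=\tilde w\sigma,\qquad \tilde w\equiv\sin\theta-\kappa\cos\theta . \tag{23}
$$

The outgoing heavy mass is thus $m/w$. Note also that $w\cos\theta+\tilde w\sin\theta=1$.

The symmetric bend has $\kappa=\tilde w=\tan(\theta/2)$ and $w=1$. Its transverse potential is the sharp limit of the one used in Ref. [7]. To check that it is crossed once, take $m>3/2$ and $r\ge\cos\theta$, and let $G=e^{-3t/2}\sin(|\nu|t)/|\nu|$. After the turn,

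$$
-y=v\sin\theta\;G(t)+3(v+v_+)\tan\frac\theta2\int_0^tG\,dt' .
$$

The integral is non-negative and $G\ge-0.22\,t$. Hence

$$
X=\chi-y\tan\frac\theta2\ \ge\ vt\,\big[\cos\theta-0.22\,(1-\cos\theta)\big],
$$

which is positive for all $\theta\le79^\circ$.

### 4.1 The Shape of the Bispectrum

The formulas are shortest for $b=0$, when the force on the background is continuous at the wall. Let $f$ be the heavy mode function, and define

$$
h={\rm Re}\big[f\,(Cf^*+R\dot f^*)\big],\qquad g=(\cos k+k\sin k)\cos\theta+\kappa h\sin\theta .
$$

Then $p=g+iw\rho$ and $q=m^2\sin^2\theta\,(h+i\rho)$, and Eq. (21) becomes

$$
f_{\rm NL}=\frac{r\,m^2\sin^2\theta}{4k_1k_2k_3}\Big[2w\,\rho_1\rho_2\rho_3-(\rho_1h_2g_3+5\text{ perm.})\Big]. \tag{24}
$$

For $m\gg1$, the WKB mode function has $|f|^2\simeq k^3/\omega$ with $\omega=\sqrt{k^2+m^2}$. At fixed $k$ we then have $h=O(1/m)$, so

$$
f_{\rm NL}\simeq\frac{rw}{2}\,m^2\sin^2\theta\,\prod_{l=1}^3\frac{\sin k_l-k_l\cos k_l}{k_l}. \tag{25}
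$$

The terms containing $b$ in Eq. (21) are at most of order $m$, so Eq. (25) holds for any slopes.

For $k\gg1$ we have $h\simeq(k^2/\omega)\sin k$ and $\rho\simeq-k\cos k$. When all $k_l\gg m$, the terms of Eq. (24) combine into

$$
f_{\rm NL}\simeq-\frac{rw}{2}\,m^2\sin^2\theta\,\cos K,\qquad K=k_1+k_2+k_3 . \tag{26}
$$

In this range the feature in the power spectrum has died out [10]. The bispectrum keeps its amplitude until $K$ resolves the duration of the turn. For $b\neq0$ there is also a growing term $\tfrac14rw^2bK\sin K$, of the kind known from a single field with a change of slope [19].

### 4.2 The n-Point Function

Extracting the large $m$ behavior from Eq. (11) becomes laborious at high order. We instead sum the tree graphs of

$$
Z[J]=\Big\langle\exp\int d^3x\,J\,\delta\chi(\infty)\Big\rangle .
$$

At tree level, $\delta\ln Z/\delta J$ is the value of $\delta\chi(\infty)$ at the saddle point of the in-in path integral [20]. The saddle is a pair of complex classical solutions, understood as power series in $J$. On branch 1 the incoming fluctuations are proportional to $f_\alpha^*$, and on branch 2 to $f_\alpha$. At late times the fields on the two branches agree. Varying their common value in $iS_1-iS_2+\int J\delta\chi$ shows that the momenta agree too, except for $\Pi_{\chi,1}-\Pi_{\chi,2}=iJ$.

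Write $\Delta$ for branch 1 minus branch 2. After the turn $\chi$ is free, so $\Delta\chi_{\bf k}=-iJ_{\bf k}e^{-3t}R(z)$. Continuing the outgoing solutions back to $t=0$, the four conditions are

$$
\Delta\chi=-\frac{iv}{m}\,j,\qquad \Delta y=0,\qquad\Delta\dot y=0,\qquad \Delta\dot\chi_{\bf k}=iCJ_{\bf k}, \tag{27}
$$

where $j_{\bf k}\equiv(m/v)R(k)J_{\bf k}$.

**The large mass limit.** We send $m\to\infty$ at fixed $j$ and fixed momenta, with no vanishing partial sum of momenta. We measure times and fields in units of $1/m$. Friction and slopes then carry a factor $1/m$, and gradient terms a factor $1/m^2$. Each Taylor coefficient of the map from incoming to outgoing data involves finitely many time derivatives at $t=0$, so it is a polynomial in $1/m$.

The unknowns are $m\,\delta\phi_{1,2}$ and $m\,\sigma_{1,2}$ at $t=0$, where subscripts now label the branches. The vacuum conditions fix the velocities:

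$$
\delta\dot\phi_1=\lambda^*\delta\phi_1,\qquad\delta\dot\phi_2=\lambda\,\delta\phi_2,\qquad\dot\sigma_{1,2}=\left[\pm im-\tfrac32+O(1/m)\right]\sigma_{1,2}, \tag{28}
$$

with $\lambda=\dot f_0/f_0=-k^2/(1-ik)$.

One point needs care. At $m=\infty$ the energy is conserved across the wall, and by Eq. (28) it equals $v^2/2$ on both branches. The last condition in Eq. (27) then follows from the others, and a common time shift of the branches is left undetermined.

We therefore replace that condition by an equivalent one. Let $E=\frac12(\dot\chi^2+\dot y^2+m^2y^2/w^2)$ be evaluated on the outgoing data, and impose

$$
m\,\Delta E=\tfrac{i}{2}\,m\,(\dot\chi_1+\dot\chi_2)\,(CJ)({\bf x}).
$$

Both sides have finite limits. Now linearize the four conditions at $m=\infty$:

- Those on $\Delta\chi$ and $\Delta y$ determine $\Delta\delta\phi$ and $\Delta\sigma$.
- The one on $\Delta\dot y=im\cos\theta\,(\sigma_1+\sigma_2)$ determines $\sigma_1+\sigma_2$.
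- Apart from these quantities, the energy condition contains only $mv(\lambda^*\delta\phi_1-\lambda\,\delta\phi_2)$. It determines $\delta\phi_1+\delta\phi_2$, because ${\rm Im}\,\lambda=-k^3/(1+k^2)\neq0$.

The linearized system thus has an inverse that stays bounded as $m\to\infty$. By induction on the order in $j$, every coefficient of the rescaled saddle has a finite limit, with corrections of order $1/m$.

**Solving the limit.** At each point of space we are left with a mechanical problem. Both branches enter with $\dot\phi=v$ and $\dot\sigma_{1,2}=\pm im\sigma_{1,2}$. They leave with the same function $y(t)$ and the same velocity $\dot\chi\equiv vu$.

Let $T_{1,2}$ be the crossing times. Continuity of the velocity gives, at either crossing,

$$
\dot\sigma=Q\equiv v\,\frac{u-\cos\theta}{\sin\theta},\qquad \dot y=v\,\frac{u\cos\theta-1}{\sin\theta}. \tag{29}
$$

The vacuum conditions then give $m\sigma=-iQ$ at $T_1$ and $m\sigma=+iQ$ at $T_2$.

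The combination $\dot y+imy/w$ is common to both branches and evolves as $e^{imt/w}$. Since $y=w\sigma$ on the wall,

$$
e^{im(T_1-T_2)/w}=\frac{\dot y+Q}{\dot y-Q}=\frac{(1+\cos\theta)(1-u)}{(1-\cos\theta)(1+u)}. \tag{30}
$$

The solution that vanishes on the background is

$$
T_1-T_2=\frac{2iw}{m}\left[\operatorname{artanh}u-\operatorname{artanh}(\cos\theta)\right].
$$

Finally, $\chi=\tilde w\sigma$ on the wall, so $\Delta\chi=-2i\tilde wQ/m-vu\,(T_1-T_2)$. The first condition in Eq. (27) becomes

$$
\boxed{\;j=2wu\left[\operatorname{artanh}u-\operatorname{artanh}(\cos\theta)\right]+\frac{2\tilde w}{\sin\theta}\,(u-\cos\theta)\;} \tag{31}
$$

This defines $u(j)$ near $u(0)=\cos\theta$.

The outgoing $\delta\chi$ at $t=0$ is of order $1/m$. By Eq. (8), the leading term of $\delta\chi_{\bf k}(\infty)$ is therefore $vR(k)\,[u(j)-\cos\theta]_{\bf k}$. Differentiating $n-1$ times with respect to $J$ gives, for every $n\ge2$,

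$$
\boxed{\;\langle\zeta_{{\bf k}_1}\cdots\zeta_{{\bf k}_n}\rangle'_c=\frac{m^{n-1}}{v^{n-2}\,v_+^n}\left[c_n\prod_{l=1}^nR(k_l)+O(1/m)\right],\qquad c_n=(-1)^n\frac{d^{\,n-1}u}{dj^{\,n-1}}\bigg|_{j=0}\;} \tag{32}
$$

Eq. (31) has $dj/du=2/\sin^2\theta$ at $u=\cos\theta$, and $d^2j/du^2=4w/(1-u^2)^2$. The first coefficients are

$$
c_2=\tfrac12\sin^2\theta,\qquad c_3=\tfrac12w\sin^2\theta,\qquad c_4=\tfrac12w\,(3w-2\cos\theta)\sin^2\theta . \tag{33}
$$

The value of $c_2$ reproduces the term of order $m$ in Eq. (15), since $|\dot f|^2\simeq k^3m$. The value of $c_3$ reproduces Eq. (25). The operator and saddle point calculations thus agree for every $\theta$ and $\kappa$.

### 4.3 Small Angles and Shot Noise

At leading order in the angle, the same argument covers a smooth turn of any profile that lasts a time of order $1/m$. The linearized conditions are then a small perturbation of those for $\theta=0$, and remain invertible.

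A turn passed at time $T$ adds a forced oscillation $De^{-im(t-T)}+D^*e^{im(t-T)}$ to the incoming heavy field. Its energy $2m^2|D|^2\equiv\beta v^2/2$ defines the transferred fraction $\beta$. For a sharp turn, $\beta=\theta^2$.

Branch 1 has no incoming $e^{-imt}$ component, and branch 2 has no incoming $e^{imt}$ component. Their common outgoing oscillation must therefore be

$$
y=De^{-im(t-T_1)}+D^*e^{im(t-T_2)},
$$

with energy $\frac12\beta v^2e^{im(T_1-T_2)}$. To this order $\Delta\chi=-v(T_1-T_2)$, so $T_1-T_2=ij/m$. Energy conservation gives

$$
u=1-\frac\beta2\,e^{-j},\qquad c_n=\frac\beta2\quad\text{for all }n . \tag{34}
$$

These are the cumulants of a Poisson process. The turn creates heavy quanta with number density $\beta v^2/2m$, and each quantum takes an energy $m$ from the inflaton. Factorized correlators of this type are known for particles produced by a time dependent mass [21]. Here the quanta make up the coherent oscillation of the background, so their shot noise appears already at tree level. At finite angle the statistics are in general not Poissonian, since $c_2c_4/c_3^2=3-2\cos\theta/w$.

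For equal slopes and small angle, the leading features are

$$
\frac{\Delta P_\zeta}{P_\zeta}=\beta m\,\frac{\rho^2}{k^3},\qquad f_{\rm NL}=\frac{\beta m^2}{2}\prod_{l=1}^3\frac{\rho_l}{k_l}.
$$

The first is the known peak of the power spectrum [9], with height $0.43\,\beta m$ at $k\simeq2.5$. The second reaches $0.60\,\beta m^2$ at $k_l\simeq2.7$. Eliminating $\beta$,

$$
f_{\rm NL}^{\rm peak}\simeq1.4\,\frac MH\left(\frac{\Delta P_\zeta}{P_\zeta}\right)^{\rm peak}. \tag{35}
$$

The ratio of the two peaks measures the heavy mass, whatever the profile of the turn.

## 5 Summary and Discussions

We have solved a sharply bent valley to all orders in the turning angle and in the incoming fluctuations. The solution gives the bispectrum (21) in closed form, for any number of fields and any transverse masses. For one heavy field, Eqs. (31) and (32) give all connected correlators at leading order in $H/M$. Earlier analytic work on this system stopped at order $\theta^2$ in the bispectrum.

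The results confirm the main point of Ref. [4], that a heavy field does not decouple at a sharp turn. At fixed energy transfer, its contribution to the $n$-point function grows as $M^{n-1}$. The signatures, however, differ from those proposed there. The oscillating background produces no resonance in any correlator at zeroth order in $\epsilon$. The leading non-Gaussianity is created at the turn itself, and exceeds the fractional feature in the power spectrum by a factor of order $M/H$.

We have assumed canonical kinetic terms, constant slopes along the two valleys, a single crossing of the wall, and the decoupling limit. Apart from Eq. (8), the results are at tree level. Loops, and the gravitational corrections that restore a slow-roll suppressed resonance, remain to be computed for the higher correlators.
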